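\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\mX}{\mathrm{m}_{\tilde X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Lip}{Lip}
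\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Farey sets and zooming measures on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and de Saxcé showed that, on a flag variety of rank one with abelian
unipotent radical, the rescaled rational approximations to a random point, or to
a non-degenerate algebraic point, equidistribute. We give a simpler proof, in
which a bound for exponential sums in one variable and a change of coordinates
replace effective equidistribution in homogeneous spaces.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Rational points of bounded height}

Let $X=G/P$ be the quotient of a connected semisimple $\Q$-group by a parabolic
$\Q$-subgroup. Choose an irreducible $\Q$-representation $V$ of $G$ containing a
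rational line with stabilizer $P$, so that $X$ embeds in $\PP(V)$. Choose also a
lattice $\Lambda\subset V(\Q)$, a maximal compact subgroup $K$ of $G(\R)$, and a
$K$-invariant Euclidean norm on $V(\R)$. The \emph{height} $\Ht(v)$ of a point
$v\in X(\Q)$ is the norm of a primitive vector of $\Lambda$ on the line $v$.

Franke, Manin and Tschinkel~\cite{FMT} counted the points of bounded
anticanonical height by means of Eisenstein series, and Peyre~\cite{Peyre}
studied their equidistribution. Mohammadi and Salehi Golsefidy~\cite{MSG}
treated general heights with the tools of homogeneous dynamics. These results
concern the rational points in a fixed region of $X(\R)$.

\subsection*{Zooming in on a point}

Regions that shrink as the height grows are described by a family of measures
introduced by Huang; we follow the presentation in~\cite{HdS}. Given
$x\in X(\R)$, let $p_x\colon U_x\to T_xX$ be a smooth chart on a neighborhood of
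$x$, sending $x$ to $0$, whose differential at $x$ is the identity.

\begin{definition}[Zooming measures]
For a zoom factor $\tau>0$ and a time $t\geq0$, let
\[
\mu_{x,\tau,t}=\sum_{\substack{v\in X(\Q)\cap U_x\\ \Ht(v)\leq e^t}}
\delta_{e^{\tau t}p_x(v)}.
\]
\end{definition}

The \emph{Diophantine exponent} of $x$ is the supremum of the numbers $\tau$ for
which some sequence of rational points $v\to x$ satisfies
$\mathrm{d}(v,x)\leq\Ht(v)^{-\tau}$, where $\mathrm{d}$ is a Riemannian
distance. For the varieties considered below, it takes the same value $\beta_X$
at almost every point~\cite{dS}. At such a point, equidistribution can only be
expected for $\tau<\beta_X$.

\subsection*{Main result}

A \emph{rational Schubert variety} is the Zariski closure of an orbit in $X$ of a
minimal parabolic $\Q$-subgroup of $G$. We call a point of $X(\R)$
\emph{algebraic} if it is defined over the field of real algebraic numbers. The
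Lebesgue measures $\mathrm{m}$ on the tangent spaces $T_xX$ are normalized so
that $K$ preserves them. Our purpose is to give a new proof of
\cite[Theorem~1.1]{HdS}.

\begin{theorem}[Huang--de Saxcé]\label{th:main}
Assume that $P$ is a maximal parabolic $\Q$-subgroup with abelian unipotent
radical, and let $n=\dim X$. There is a constant $c_X>0$ such that
\begin{equation}\label{eq:main}
\lim_{t\to+\infty}e^{-tn(\beta_X-\tau)}\mu_{x,\tau,t}(f)
=c_X\int_{T_xX}f\,d\mathrm{m}
\end{equation}
for all $\tau\in(0,\beta_X)$ and all $f\in\mathcal{C}_c(T_xX)$, both for Lebesgue
almost every $x\in X(\R)$ and for every algebraic point $x$ that lies in no
proper rational Schubert variety.
\end{theorem}

Maximality of $P$ is automatic when $G$ is almost $\Q$-simple. In~\cite{HdS} it
is asserted just after the statement and used in the proof. For a non-split
group, one must also allow all orbits in the definition of Schubert varieties,
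and not only those indexed by the relative Weyl group.
Section~\ref{sec:remarks} shows that the theorem is false without either of
these two conventions.

\subsection*{Examples}

The proof takes place on the big cell of $X$, which is parametrized by a
polynomial map $z\mapsto\bv(z)$ from $\R^n$ to $V$. For $z\in\Q^n$, let $q(z)$ be
the positive number such that $q(z)\bv(z)$ is primitive in $\Lambda$. The
\emph{Farey set} $\cF_q$ consists of the classes $z\in\Q^n/\Z^n$ with $q(z)=q$.

\subsubsection*{Projective spaces}
Here $\bv(z)=(1,z)$, and $\cF_q$ is the set of points of order $q$ in the torus.
Its Fourier coefficients are Ramanujan sums, and $\beta_X=1+\frac1n$.

\subsubsection*{Quadrics}
For the smooth quadric $x_0x_{n+1}=Q(x_1,\dots,x_n)$, with $n\geq3$, one has
$\bv(z)=(1,z,Q(z))$ and $\beta_X=1$. The integer $q(z)$ is the least common
denominator of $z$ and $Q(z)$.

\subsubsection*{Grassmannians}
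For $l$-planes in $\R^{l+m}$, the parameter $z$ is an $m\times l$ matrix,
$\bv(z)$ lists its minors of all sizes, and $\beta_X=\frac1l+\frac1m$. The set
$\cF_q$ is permuted by $z\mapsto A_1zA_2$ whenever $A_1$ and $A_2$ are integer
matrices with determinants prime to $q$.

\bigskip

Symmetries like those of the last example always exist, because they come from a
Levi factor of $P$. Averaging over a polynomial family of them bounds the Fourier
coefficients of $\cF_q$ by complete exponential sums in one variable. Hence
$\cF_q$ equidistributes in the torus at a polynomial rate. We do not need to know
the size of $\cF_q$ for this. In fact the size comes afterwards: counting the
points of one small ball in two charts shows that $N(T)=\sum_{q\leq T}\#\cF_q$ is
almost homogeneous of degree $n\beta_X$. The outcome is a count, with a power
saving, of the primitive vectors on the cone over $X$.

This argument, given in Section~\ref{sec:count}, is the main simplification. The
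corresponding step in~\cite{HdS} relies on Shi's effective equidistribution
theorem for translated periodic orbits~\cite{Shi}, and so on a spectral gap.
Mixing or spectral estimates also underlie the related work of
Pfitscher~\cite{Pf} on flag varieties of rank one and of Di~\cite{Di} on
Grassmannians. Our closest precedent is the method of Chambert-Loir and
Tschinkel~\cite{CLT} for compactifications of vector groups, a class that
contains $X$. We borrow from it the use of Fourier analysis on the big cell, but
we need no $p$-adic integral, height zeta function or Tauberian theorem.

Section~\ref{sec:zoom} deduces the theorem. The idea of realizing the zoom by a
diagonal flow whose orbit escapes slowly is that of Huang and de Saxcé. They quote
slow escape at generic points from de Saxcé's memoir~\cite{dS}; we include a
short proof from the same two classical ingredients, reduction theory and
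Schmidt's subspace theorem. Apart from these, we use only Hua's bound for
exponential sums, Birkhoff's ergodic theorem, and the basic theory of algebraic
groups.

\section{Farey sets and counting on the cone}\label{sec:count}

In this section and the next, $P$ is maximal and its unipotent radical $U$ is
abelian. Replacing $G$ by its image in $\SL(V)$ changes neither $X$, nor the
height, nor the rational Schubert varieties. So we assume $G\subset\SL(V)$, and we
let $\Gamma$ be the stabilizer of $\Lambda$ in $G(\Q)$. Implied constants may
depend on these data. So may the small constant $\delta>0$, which is allowed to
decrease from one statement to the next.

Fix a minimal parabolic $\Q$-subgroup $P_0\subset P$ and a maximal $\Q$-split
torus $S\subset P_0$. Since $U$ is abelian, the Lie algebra of $S$ contains a
rational element $Y$ such that
\[
\mathfrak{g}=\fu^-\oplus\mathfrak{m}\oplus\fu,
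\qquad \mathfrak{p}=\mathfrak{m}\oplus\fu,
\]
with $\operatorname{ad}Y$ equal to $-1$, $0$, $1$ on the three summands. Let $U^-$
and $M$ be the connected groups with Lie algebras $\fu^-$ and $\mathfrak{m}$. Let
$\bv_0$ be a rational vector spanning the line fixed by $P$, and $\chi$ the
character by which $P$ acts on it. Define $\beta$ and $\kappa$ by
\[
Y\bv_0=\beta^{-1}\bv_0,\qquad \kappa=n\beta.
\]
One has $V=V_0\oplus\dots\oplus V_k$, where $V_i=(\fu^-)^i\bv_0$ is the
eigenspace of $Y$ for the eigenvalue $\beta^{-1}-i$. Each $V_i$ is rational and
stable under $M$, and the top eigenvalue $\beta^{-1}$ is positive because $Y$ has
trace zero. We shall see at the end of the proof that $\beta=\beta_X$.

\subsection{Coordinates on the big cell}

Let $\ell$ be the linear form on $V$ that vanishes on $V_1,\dots,V_k$ and
satisfies $\ell(\bv_0)=1$. We scale $\bv_0$ so that $\ell(\Lambda)=\Z$. We
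identify $\fu^-$ with $\R^n$ by means of a rational basis such that
$\exp(\Z^n)\subset\Gamma$, and we set
\[
\bv(z)=\exp(z)\bv_0=\sum_{i=0}^k\frac{z^i\bv_0}{i!}.
\]
The map $z\mapsto[\bv(z)]$ is a $\Q$-isomorphism from $\fu^-$ onto the big cell
$X\cap\{\ell\neq0\}$.

For $z\in\Q^n$, the number $q(z)$ defined in the introduction equals
$\ell(q(z)\bv(z))$, so it is a positive integer. It depends only on $z$ modulo
$\Z^n$. If $\den(z)$ is the order of $z$ in $\Q^n/\Z^n$, there is a fixed integer
$C_0$ such that
\begin{equation}\label{eq:den}
\den(z)\ \text{divides}\ C_0\,q(z)
\qquad\text{and}\qquad
q(z)\leq C_0\den(z)^k.
\end{equation}
Indeed, $q(z)z\bv_0$ lies in the projection of $\Lambda$ to $V_1$, which is a
lattice, and the linear map $z\mapsto z\bv_0$ is injective. This gives the first
claim. The second holds because $C_0\den(z)^k\bv(z)\in\Lambda$ for a suitable
$C_0$.

For $g\in G(\R)$, let $j_g(z)=\ell(g\bv(z))$. This polynomial is nonzero, since
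the vectors $\bv(z)$ span $V$. Where it does not vanish, the action of $g$ on the
big cell is given by
\begin{equation}\label{eq:cocycle}
g\bv(z)=j_g(z)\,\bv(g\cdot z).
\end{equation}

\begin{lemma}\label{lm:basic}
\leavevmode
\begin{enumerate}
\item The Jacobian of $z\mapsto g\cdot z$ has absolute value $|j_g(z)|^{-\kappa}$.
\item The forms $\ell\circ\gamma$, $\gamma\in\Gamma\cap U$, span $V^*$. In
particular, finitely many $\Gamma$-translates of the big cell cover $X$.
\item The only rational subspaces of $\fu^-$ stable under $M$ are $0$ and $\fu^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g\exp(z)=\exp(g\cdot z)p$, with $p\in P(\R)$. Then $j_g(z)=\chi(p)$,
and the differential at $z$ is the action of $p$ on $\mathfrak{g}/\mathfrak{p}$.
As $P$ is maximal, its group of $\Q$-characters has rank one, so the absolute
value of the determinant of this action is a fixed power of $|\chi(p)|$. Taking
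$p=\exp Y$ shows that the exponent is $-n\beta$.

(2) The line spanned by $\ell$ is stable under $MU^-$. The set $MU^-U$ is Zariski
dense in $G$, and $\Gamma\cap U$ is Zariski dense in $U$. So our forms span the
same subspace as the $G$-orbit of $\ell$, which is $V^*$ by irreducibility.

(3) If $E$ is such a subspace, then $\mathfrak{p}\oplus E$ is a rational
subalgebra containing $\mathfrak{p}$. It is thus the Lie algebra of a parabolic
$\Q$-subgroup containing $P$, that is, of $P$ or $G$.
\end{proof}

Let $\tilde X\subset V(\R)$ be the closed cone over $X(\R)$, and $\cP$ the set of
primitive vectors of $\Lambda$ lying on $\tilde X$. We denote by $\mX$ the image
of the measure $\kappa|r|^{\kappa-1}dr\,dz$ on $\R\times\R^n$ under the map
$(r,z)\mapsto r\bv(z)$. It is homogeneous of degree $\kappa$. In these coordinates
$g$ acts by $(r,z)\mapsto(rj_g(z),g\cdot z)$, so $\mX$ is $G(\R)$-invariant by
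Lemma~\ref{lm:basic}(1). The next three paragraphs prove the following estimate.

\begin{theorem}[Counting primitive vectors]\label{th:cone}
There is a constant $c>0$ such that, for every $T\geq1$ and every smooth function
$\varphi$ supported in the unit ball of $V(\R)$,
\[
T^{-\kappa}\sum_{\bv\in\cP}\varphi(\bv/T)
=c\int\varphi\,d\mX+O\bigl(T^{-\delta}\norm{\varphi}_{C^2}\bigr).
\]
\end{theorem}

\subsection{Equidistribution of Farey sets}\label{ss:farey}

We start by constructing the symmetries. Frequencies $\xi$ are written as row
vectors.

\begin{lemma}[A polynomial family of symmetries]\label{lm:family}
There exist polynomials $A(y)$ and $B(y)$ in one variable, with coefficients in
$\End(\Z^n)$ and $\End(\Lambda)$ respectively, such that $A(0)$ and $B(0)$ are
the identity and
\begin{enumerate}
\item $B(y)\bv(z)=\bv(A(y)z)$ for all $y$ and $z$;
\item writing $A(y)=\sum_iA_iy^i$, the vectors $\xi A_i$ with $i\geq2$ span
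$\Q^n$, for every nonzero $\xi\in\Q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{A}\subset\End(\fu^-)$ be the linear span of $\Ad M$. The group $M$
is unirational over $\Q$ \cite[Theorem~18.2]{BorelLAG}: there is a dominant
rational map, defined over $\Q$, from an affine space to $M$. After translations,
it sends $0$ to $1$. Choose finitely many rational points whose images span
$\mathcal{A}$, and restrict the map to a polynomial curve passing through $0$ and
through these points. We get a rational curve $y\mapsto m(y)$ in $M$, defined over
$\Q$, with $m(0)=1$, such that the values $\Ad m(y)$ span $\mathcal{A}$.

For $\rho\in\Q[y]$ with $\rho(0)=1$, set
\[
A(y)=\rho(y)\Ad m(y)\ \text{ on }\fu^-,\qquad
B(y)=\rho(y)^i\,\chi(m(y))^{-1}m(y)\ \text{ on }V_i.
\]
Then (1) holds term by term in the expansion of $\bv(z)$. Since $B(y)$ is the
identity on $V_0$, we can choose $\rho$ so that $A$ and $B$ are polynomials.
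Multiplying $\rho$ by $1-y$, we also ensure that $A(1)=0$. Then
$A_0=-\sum_{i\geq1}A_i$, so the $A_i$ with $i\geq1$ already span $\mathcal{A}$.

For a rational $\xi\neq0$, the subspace $\{z:\xi\mathcal{A}z=0\}$ is rational,
proper, and stable under $M$. It is zero by Lemma~\ref{lm:basic}(3), so the
$\xi A_i$ with $i\geq1$ span $\Q^n$. It remains to replace $y$ by $by^2$, where the
integer $b$ is a common denominator for all coefficients of $A$ and $B$.
\end{proof}

Write $\mathbf{e}(u)=e^{2\pi iu}$. We shall use Hua's estimate \cite{Hua},
\cite[Theorem~7.1]{Vaughan}: if $F\in\Q[y]$ has degree at most $d$, and $b$ is the
least common denominator of its non-constant coefficients, then for every
$\varepsilon>0$,
\begin{equation}\label{eq:hua}
\Bigl|\frac1b\sum_{y\bmod b}\mathbf{e}(F(y))\Bigr|
\lesssim_{d,\varepsilon}b^{-1/d+\varepsilon}.
\end{equation}

\begin{proposition}[Fourier coefficients of Farey sets]\label{pr:farey}
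For all $q\geq1$ and all nonzero $\xi\in\Z^n$,
\[
\Bigl|\sum_{z\in\cF_q}\mathbf{e}(\xi z)\Bigr|
\lesssim\norm{\xi}^nq^{-\delta}\,\#\cF_q.
\]
\end{proposition}

\begin{proof}
Set $q'=C_0q$ and $D(y)=\det A(y)\det B(y)$. Let $\mathcal{Y}$ be the set of
classes $y$ modulo $q'$ such that $D(y)$ is prime to $q'$.

We claim that $A(y)$ permutes $\cF_q$ for every integer $y$ whose class lies in
$\mathcal{Y}$. If $q(z)=q$, then $q\bv(A(y)z)$ is the image under $B(y)$ of the
primitive vector $q\bv(z)$. A prime dividing this image in $\Lambda$ would divide
$\det B(y)$, and also $q$, as one sees by applying $\ell$. So the image is
primitive, which means that $q(A(y)z)=q$. Moreover, $\cF_q$ is contained in
$\frac1{q'}\Z^n/\Z^n$ by \eqref{eq:den}, and $A(y)$ is injective on this group.
This proves the claim. It is therefore enough to show that, for each $z\in\cF_q$,
\begin{equation}\label{eq:average}
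\Bigl|\frac1{\#\mathcal{Y}}\sum_{y\in\mathcal{Y}}\mathbf{e}(\xi A(y)z)\Bigr|
\lesssim\norm{\xi}^nq^{-\delta}.
\end{equation}

Let $b$ be the least common denominator of the numbers $\xi A_iz$, $i\geq2$. By
Lemma~\ref{lm:family}, some $n$ of the vectors $\xi A_i$, $i\geq2$, are the rows
of an integer matrix $R$ with $0<|\det R|\lesssim\norm{\xi}^n$. As $bRz\in\Z^n$,
the integer $\den(z)$ divides $b\det R$, and \eqref{eq:den} gives
$b\gtrsim q^{1/k}\norm{\xi}^{-n}$. The coefficient of degree one plays no part in
this bound. So \eqref{eq:hua} yields, uniformly in $h\in\Z$,
\begin{equation}\label{eq:twisted}
\Bigl|\frac1{q'}\sum_{y\bmod q'}\mathbf{e}\Bigl(\xi A(y)z+\frac{hy}{q'}\Bigr)\Bigr|
\lesssim\norm{\xi}^nq^{-2\delta}.
\end{equation}

Since $D(0)=1$, the number $r_p$ of roots of $D$ modulo a prime $p$ is at most
$\min(p-1,\deg D)$. The indicator function of a residue class modulo $p$ is an
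average of additive characters with coefficients of modulus one. Taking the product
over the primes $p\mid q'$, we see that the indicator function of $\mathcal{Y}$ is
a combination of the characters $y\mapsto\mathbf{e}(hy/q')$ whose coefficients
have total absolute value at most $J=\prod_{p\mid q'}(1+r_p)$. On the other hand,
$\#\mathcal{Y}/q'=\prod_{p\mid q'}(1-r_p/p)\geq J^{-1}$. Passing from
\eqref{eq:twisted} to \eqref{eq:average} thus costs a factor $J^2$. This factor is
at most a fixed power of the number of divisors of $q'$, hence is $O(q^\delta)$.
\end{proof}

Recall that $N(T)=\sum_{q\leq T}\#\cF_q$. Below, sums over $z$ run through $\Q^n$,
and $\Lip(f)$ is the Lipschitz constant of $f$.

\begin{corollary}\label{cor:farey}
For $T>0$ and for Lipschitz functions $f$ supported in a fixed compact subset of
$\R^n$,
\[
\sum_{q(z)\leq T}f(z)=N(T)\Bigl(\int f+O\bigl(T^{-\delta}\Lip(f)\bigr)\Bigr).
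\]
\end{corollary}

\begin{proof}
We may assume that $T$ is large. By \eqref{eq:den}, one has
$T^{1/k}\lesssim N(T)\lesssim T^{n+1}$. So, for $\eta=\frac1{2k(n+1)}$, the sets
$\cF_q$ with $q\leq T^\eta$ contain only $O(T^{-1/(2k)}N(T))$ points. Applying
Proposition~\ref{pr:farey} to the other sets, we find that the uniform
probability measure on $\bigcup_{q\leq T}\cF_q$ has Fourier coefficients
$O(\norm{\xi}^nT^{-\delta})$ at all $\xi\neq0$.

Now periodize $f$ and convolve it with the Fejér kernel of order $R$. This changes
its values by $O(R^{-1/2}\Lip(f))$. The result is a trigonometric polynomial with
constant term $\int f$, frequencies of size $O(R)$, and coefficients
$O(\Lip(f))$. The total error is $O\bigl((R^{-1/2}+R^{2n}T^{-\delta})\Lip(f)\bigr)$,
and we take for $R$ a small power of $T$.
\end{proof}

\subsection{Growth of the counting function}

An element $\gamma\in\Gamma$ preserves $\cP$, so \eqref{eq:cocycle} gives
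\begin{equation}\label{eq:qgamma}
q(\gamma\cdot z)=|j_\gamma(z)|\,q(z)
\qquad(z\in\Q^n,\ j_\gamma(z)\neq0).
\end{equation}
Near a point where $|j_\gamma|=\theta$, the map $\gamma$ therefore multiplies $q$
by about $\theta$ and volumes by about $\theta^{-\kappa}$. Equidistribution on both
sides then forces $N(\theta T)$ to be close to $\theta^\kappa N(T)$.

\begin{proposition}[Size of Farey sets]\label{pr:growth}
There is a constant $c>0$ such that $N(T)=cT^\kappa+O(T^{\kappa-\delta})$ for all
$T>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:basic}(2), we can choose $\gamma\in\Gamma\cap U$ such that the
polynomial $j=j_\gamma$ is not constant. Since $j(0)=1$, there is a segment
$I\subset\R^n$ on which $|j|$ takes every value in $[1,5]$. Let $\theta\in[2,4]$,
let $T$ be large, and set $\varepsilon=T^{-\delta/(n+2)}$, with $\delta$ as in
Corollary~\ref{cor:farey}.

Around a point of $I$ where $|j|=\theta+\varepsilon$, there is a ball of radius
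$\asymp\varepsilon$ on which $\theta\leq|j|\leq\theta+2\varepsilon$. Let $f\geq0$
be a smooth function supported in this ball, with $\int f=1$ and
$\Lip(f)\lesssim\varepsilon^{-n-1}$. Define $f_\gamma$ by
$f_\gamma(\gamma\cdot z)=f(z)$, and $f_\gamma=0$ outside the image of the ball. All
these balls lie in a fixed compact subset of $\{j\neq0\}$. Hence $f_\gamma$ is
supported in a fixed compact set, and $\Lip(f_\gamma)\lesssim\varepsilon^{-n-1}$.
By Lemma~\ref{lm:basic}(1), $\int f_\gamma=\theta^{-\kappa}+O(\varepsilon)$, while
by \eqref{eq:qgamma},
\[
\sum_{q(z)\leq\theta T}f_\gamma(z)\leq\sum_{q(z)\leq T}f(z).
\]
Corollary~\ref{cor:farey}, applied to both sides, gives
$\theta^{-\kappa}N(\theta T)\leq(1+O(\varepsilon))N(T)$. A ball on which
$\theta-2\varepsilon\leq|j|\leq\theta$ gives the opposite inequality. So the
function $L(T)=\log(T^{-\kappa}N(T))$ satisfies
\[
|L(\theta T)-L(T)|\lesssim T^{-\delta/(n+2)}
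\qquad\text{uniformly for }\theta\in[2,4].
\]
Every $T'\geq2T$ can be written $\theta2^iT$, with $\theta\in[2,4]$ and $i\geq0$.
Summing a geometric series, we get $|L(T')-L(T)|\lesssim T^{-\delta/(n+2)}$. Thus
$L$ converges at a polynomial rate to a real number, which we call $\log c$. This
proves the estimate for large $T$, and it is trivial for bounded $T$.
\end{proof}

\subsection{From the big cell to the cone}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
We may assume $\delta<\kappa$. Let $\Phi$ be a smooth function supported in a fixed
compact subset of $\R\times\R^n$. By Corollary~\ref{cor:farey},
Proposition~\ref{pr:growth}, and an integration by parts,
\begin{align*}
\sum_z\Phi\Bigl(\frac{q(z)}T,z\Bigr)
&=-\int_0^\infty\sum_{q(z)\leq rT}\partial_r\Phi(r,z)\,dr\\
&=cT^\kappa\int_0^\infty\!\!\int_{\R^n}\Phi(r,z)\,\kappa r^{\kappa-1}\,dz\,dr
+O\bigl(T^{\kappa-\delta}\norm{\Phi}_{C^2}\bigr).
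\end{align*}
Using Lemma~\ref{lm:basic}(2), fix a finite smooth partition of unity $(\psi_i)$ on
$X(\R)$, with $\psi_i$ supported in the translate of the big cell by an element
$\gamma_i\in\Gamma$. The functions
\[
\Phi_i(r,z)=\psi_i\bigl([\gamma_i\bv(z)]\bigr)\,\varphi\bigl(r\gamma_i\bv(z)\bigr)
\]
are supported in a fixed compact set, and
$\norm{\Phi_i}_{C^2}\lesssim\norm{\varphi}_{C^2}$. Since $\gamma_i$ preserves $\cP$
and $\mX$,
\begin{align*}
\sum_{\bv\in\cP}\varphi(\bv/T)&=\sum_i\sum_\pm\sum_z\Phi_i\Bigl(\pm\frac{q(z)}T,z\Bigr),\\
\int\varphi\,d\mX&=\sum_i\iint\Phi_i(r,z)\,\kappa|r|^{\kappa-1}\,dz\,dr.
\end{align*}
The second identity shows that $\mX$ is finite on bounded sets. The theorem
follows on applying the first estimate to the functions $\Phi_i(\pm r,z)$.
\end{proof}

\section{Limits of zooming measures}\label{sec:zoom}

As in~\cite{HdS}, the zoom is realized by the subgroup $a_t=\exp(-tY)$, which acts
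on the cone by
\begin{equation}\label{eq:flow}
a_t\bv(z)=e^{-t/\beta}\,\bv(e^tz).
\end{equation}
We first show that, at a generic point, this flow distorts $\cP$ only by a
subexponential amount. The power saving in Theorem~\ref{th:cone} then absorbs the
distortion.

\subsection{Orbits of the diagonal flow}\label{ss:flow}

For $g\in G(\R)$, let $\Delta(g)=\inf_{\gamma\in\Gamma}\log\norm{g\gamma}$, where
$\norm{\cdot}$ is the operator norm on $V$. This is a non-negative function on
$G(\R)/\Gamma$, and
\begin{equation}\label{eq:lip}
|\Delta(hg)-\Delta(g)|\leq\log\max\bigl(\norm{h},\norm{h^{-1}}\bigr).
\end{equation}

\begin{definition}[Zero rate of escape]
A point $x=sP$, with $s\in G(\R)$, has \emph{zero rate of escape} if
$\Delta(a_ts^{-1})=o(t)$ as $t\to+\infty$.
\end{definition}

The choice of $s$ is irrelevant, by \eqref{eq:lip}, because $a_tpa_{-t}$ stays
bounded as $t\to+\infty$ for every $p\in P(\R)$. The next statement is due to
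de Saxcé~\cite{dS}.

\begin{proposition}[Generic points escape slowly]\label{pr:escape}
Almost every point of $X(\R)$ has zero rate of escape. So does every algebraic
point that lies in no proper rational Schubert variety.
\end{proposition}

We derive it from two classical results. The first is the reduction theory of Borel
and Harish-Chandra \cite[\S\S12--13 and Théorème~15.5]{BorelIGA}. It says that
$G(\R)/\Gamma$ has finite invariant measure, and that
\begin{equation}\label{eq:siegel}
G(\R)=\Omega\,S^-C\,\Gamma
\end{equation}
for a compact set $\Omega\subset G(\R)$ and a finite set $C\subset G(\Q)$. Here
$S^-$ is the set of $b\in S(\R)^\circ$ such that $\alpha(b)\leq1$ for every simple
root $\alpha$, in the ordering defined by $P_0$. The second is the case of a line
in the strong subspace theorem \cite[Chapter~VI, Theorem~3A]{Schmidt}; see also
\cite[Theorem~3]{BdS}.

\begin{theorem}[Schmidt]\label{th:schmidt}
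Let $g\in\GL_d(\R)$ have algebraic entries, let $(u_t)$ be a diagonal one-parameter
subgroup of $\SL_d(\R)$, and let $\varepsilon>0$. Suppose that the first two
successive minima of $u_tg\Z^d$ satisfy $\lambda_1\leq e^{-\varepsilon t}\lambda_2$
for an unbounded set of $t>0$. Then, for $t$ in an unbounded subset of this set,
the first minimum is attained at the image of one fixed vector of $\Z^d$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pr:escape}]
By \eqref{eq:lip}, the function $g\mapsto\Delta(a_1g)-\Delta(g)$ is bounded on
$G(\R)/\Gamma$. Birkhoff's theorem shows that $\Delta(a_ig)/i$ converges for
almost every $g$ as the integer $i$ tends to infinity. The limit is zero: since
$a_i$ preserves the measure, the sequence tends to zero in measure. Using
\eqref{eq:lip} again, we get $\Delta(a_tg)=o(t)$ for almost every $g\in G(\R)$,
which is the first assertion.

For the second, we begin by describing the obstructions. Given a simple root
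$\alpha$, let $\fu_\alpha$ be the Lie algebra of the unipotent radical of the
corresponding maximal parabolic $\Q$-subgroup containing $P_0$. Let $\bw_\alpha$ be
a rational generator of the top exterior power of $\fu_\alpha$, and
$W_\alpha\subset\bigwedge\mathfrak{g}$ the representation it generates. The line
$\R\bw_\alpha$ is stable under that parabolic subgroup; call $\pi_\alpha$ its
weight under $S$. Then $W_\alpha=\R\bw_\alpha\oplus W'_\alpha$, where $W'_\alpha$
is a sum of weight spaces, and each of its weights is obtained by dividing
$\pi_\alpha$ by a product of simple roots in which $\alpha$ occurs.

Let $W_\alpha^+\subset W_\alpha$ be the sum of the eigenspaces of $Y$ with positive
eigenvalue. It is stable under $P$, and it is proper because $Y$ has trace zero.
Therefore
\[
Z_\alpha=\{gP\in X: g^{-1}\bw_\alpha\in W_\alpha^+\}
\]
is a closed subvariety of $X$, stable under $P_0$. It is not all of $X$, since the
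orbit of $\bw_\alpha$ spans $W_\alpha$. So each set $gZ_\alpha$, with $g\in G(\Q)$,
is a union of proper rational Schubert varieties. We now show that an algebraic
point $x$ that does not have zero rate of escape lies in one of these sets.

By Lemma~\ref{lm:basic}(2), we have $x=sP$ for an element $s=\gamma\exp(z)$ with
algebraic entries. Use \eqref{eq:siegel} to write
\[
a_ts^{-1}=\omega_tb_tg_t,\qquad \omega_t\in\Omega,\quad b_t\in S^-,\quad g_t\in C\Gamma.
\]
Since $\Delta(a_ts^{-1})\leq\log\norm{b_t}+O(1)$, there are $\varepsilon>0$ and a
simple root $\alpha$ such that $\alpha(b_t)\leq e^{-2\varepsilon t}$ for an
unbounded set of $t>0$. We keep only these values of $t$. The element $b_t$
multiplies $\bw_\alpha$ by $\pi_\alpha(b_t)$, and its eigenvalues on $W'_\alpha$
are at least $e^{2\varepsilon t}\pi_\alpha(b_t)$. As its determinant is one,
$\pi_\alpha(b_t)$ tends to zero.

Let $\Lambda_\alpha$ be a $\Gamma$-stable lattice in $W_\alpha(\Q)$. The lattice
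$g_t\Lambda_\alpha$ takes only finitely many values. So it contains a nonzero
multiple of $\bw_\alpha$ of bounded norm, and its vectors outside $\R\bw_\alpha$
have a component of norm $\gtrsim1$ in $W'_\alpha$. It follows that a primitive
vector $\bw\in\Lambda_\alpha$ satisfies
\[
\begin{cases}
\norm{a_ts^{-1}\bw}\lesssim\pi_\alpha(b_t)&\text{if }\bw\in\R g_t^{-1}\bw_\alpha,\\
\norm{a_ts^{-1}\bw}\gtrsim e^{2\varepsilon t}\pi_\alpha(b_t)&\text{otherwise.}
\end{cases}
\]
Apply Theorem~\ref{th:schmidt} to the matrix of $s^{-1}$, taken from a basis of
$\Lambda_\alpha$ to a rational eigenbasis of $Y$. For an unbounded set of $t$, the
line $\R g_t^{-1}\bw_\alpha$ equals a fixed line $\R g\bw_\alpha$, with
$g\in G(\Q)$. Along this set, $a_ts^{-1}g\bw_\alpha$ tends to zero. This forces
$s^{-1}g\bw_\alpha\in W_\alpha^+$, that is, $x\in gZ_\alpha$.
\end{proof}

\subsection{Passing to the limit}

Write $x=sP$ with $s\in K$, and identify $T_xX$ with $\R^n$ through the chart
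$z\mapsto s\exp(z)P$. We take for $\mathrm{m}$ the measure $dz$. It does not depend
on the choice of $s$, because $K\cap P$ is compact.

\begin{proposition}[Equidistribution under slow escape]\label{pr:zoom}
Suppose that $x$ has zero rate of escape. For all $\tau\in(0,\beta)$ and
$f\in\mathcal{C}_c(T_xX)$,
\[
\lim_{t\to+\infty}e^{-tn(\beta-\tau)}\mu_{x,\tau,t}(f)
=c\,\norm{\bv_0}^{-\kappa}\int f\,d\mathrm{m}.
\]
\end{proposition}

\begin{proof}
Let $T=e^{t(1-\tau/\beta)}$, so that $T^\kappa=e^{tn(\beta-\tau)}$, and consider
the measures
\[
\nu_t=T^{-\kappa}\sum_{\bv\in\cP}\delta_{a_{\tau t}s^{-1}\bv/T}
\]
on $\tilde X$. By assumption, $a_{\tau t}s^{-1}\cP=h_t\cP$ for some $h_t\in G(\R)$
with $\norm{h_t}=e^{o(t)}$. Since $\det h_t=1$, we also have
$\norm{h_t^{-1}}=e^{o(t)}$. Given a smooth compactly supported function $\varphi$
on $V(\R)$, choose $R=e^{o(t)}\geq1$ such that $\varphi_t(\bw)=\varphi(Rh_t\bw)$ is
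supported in the unit ball. Then $\norm{\varphi_t}_{C^2}\leq e^{o(t)}$, and
$\int\varphi_t\,d\mX=R^{-\kappa}\int\varphi\,d\mX$. Theorem~\ref{th:cone}, at scale
$RT$, gives
\[
\nu_t(\varphi)=T^{-\kappa}\sum_{\bv\in\cP}\varphi_t\Bigl(\frac{\bv}{RT}\Bigr)
=c\int\varphi\,d\mX+O\bigl(T^{-\delta}e^{o(t)}\bigr).
\]
As $\tau<\beta$, the error tends to zero. So $\nu_t$ converges vaguely to $c\,\mX$.
For a bounded open box $\cO\subset\R^n$ and $\rho>0$, the set
\[
\cR(\cO,\rho)=\{r\bv(z):0<r\leq\rho,\ z\in\cO\}
\]
is bounded, and its boundary in $\tilde X$ has measure zero. Hence
\begin{equation}\label{eq:sector}
\lim_{t\to+\infty}\nu_t\bigl(\cR(\cO,\rho)\bigr)=c\,\rho^\kappa\,\mathrm{m}(\cO).
\end{equation}

A rational point $v=s\exp(e^{-\tau t}z)P$ has exactly one primitive representative
of the form $\bv=re^t\,s\bv(e^{-\tau t}z)$ with $r>0$. By \eqref{eq:flow},
\begin{equation}\label{eq:dictionary}
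a_{\tau t}s^{-1}\bv/T=r\bv(z).
\end{equation}
Uniformly for $z$ in a bounded set, and since $s$ preserves the norm,
\[
e^{\tau t}p_x(v)=z+o(1)
\qquad\text{and}\qquad
e^{-t}\Ht(v)=r\bigl(\norm{\bv_0}+o(1)\bigr).
\]
Conversely, as $p_x$ is a chart, for large $t$ every $v\in U_x$ with
$e^{\tau t}p_x(v)\in\cO$ is of this form, with $z$ bounded. Take boxes
$\cO^-\Subset\cO\Subset\cO^+$ and numbers $0<\rho^-<\norm{\bv_0}^{-1}<\rho^+$. For
$t$ large enough, we obtain
\[
\nu_t\bigl(\cR(\cO^-,\rho^-)\bigr)\leq T^{-\kappa}\mu_{x,\tau,t}(\cO)
\leq\nu_t\bigl(\cR(\cO^+,\rho^+)\bigr).
\]
By \eqref{eq:sector}, the middle term tends to
$c\norm{\bv_0}^{-\kappa}\mathrm{m}(\cO)$. The proposition follows by approximating
$f$ uniformly by step functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In view of Propositions~\ref{pr:escape} and~\ref{pr:zoom}, it only remains to check
that $\beta=\beta_X$. These two propositions show that almost every point has
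Diophantine exponent at least $\beta$. By Theorem~\ref{th:cone}, there are
$O(T^{n\beta})$ rational points of height at most $T$, so the series
$\sum_v\Ht(v)^{-n\tau}$ converges for $\tau>\beta$. The Borel--Cantelli lemma then
shows that almost every point has exponent at most $\beta$.
\end{proof}

\section{Final remarks and an open problem}\label{sec:remarks}

The first three remarks, which are not needed for the proof, explain the
hypotheses of Theorem~\ref{th:main}.

\subsection*{The exact condition on algebraic points}

The proof gives \eqref{eq:main} at every algebraic point outside the sets
$gZ_\alpha$, $g\in G(\Q)$, of paragraph~\ref{ss:flow}. They play the role of the
unstable Schubert varieties of~\cite{dS}. For a quadric, a maximal parabolic
$\Q$-subgroup stabilizes a totally isotropic rational subspace $E$, and
$a_ts^{-1}$ contracts volumes in $E$ exactly when $x\subset E$. One thus recovers
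the hypothesis given for that example in~\cite{HdS}.

This condition is also necessary. Suppose that \eqref{eq:main} holds at $x$ for all
$\tau<\beta$. Since the vectors $\bv(z)$ span $V$, formula \eqref{eq:dictionary}
shows that, for large $t$, the lattice $a_{\tau t}s^{-1}\Lambda$ has $\dim V$
independent vectors of norm $O(e^{t(1-\tau/\beta)})$, hence a basis of such
vectors. Letting $\tau$ tend to $\beta$, we find that
$a_ts^{-1}\in h_t\GL(\Lambda)$ for some $h_t\in\GL(V)$ with
$\norm{h_t^{\pm1}}=e^{o(t)}$. Now $W_\alpha$ lies in an exterior power of
$\End(V)$. So none of its nonzero rational vectors is exponentially contracted by
$a_ts^{-1}$, and $x$ lies in no $gZ_\alpha$.

\subsection*{Non-split groups}

Let $F$ be a totally real cubic field, $G=\operatorname{Res}_{F/\Q}\SL_2$, and
$X=\operatorname{Res}_{F/\Q}\PP^1$ in its Segre embedding, so that
$\beta_X=\frac23$. The relative Weyl group indexes only two cells, a rational point
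and the open cell. The algebraic point $x=(0,0,1)$ of $X(\R)=\PP^1(\R)^3$ is not
rational. An element $v\in F$ within a small distance $\varepsilon$ of $x$ is
nonzero, and $|N_{F/\Q}(v)|\lesssim\varepsilon^2$, so
$\Ht(v)\gtrsim\varepsilon^{-2}$. Hence \eqref{eq:main} fails at $x$ for
$\frac12<\tau<\frac23$. This is why all orbits of $P_0$ must count as Schubert
cells.

\subsection*{Parabolic subgroups that are not maximal}

Let $X=\PP^1\times\PP^1$, with height $\Ht_1\Ht_2$, let $0<\tau<1$, and let
$M_t(x)$ be the mass that $\mu_{x,\tau,t}$ gives to the unit square. The proof of
Proposition~\ref{pr:zoom} is uniform for zoom factors in compact subsets of
$(0,\beta)$. Applied to the two factors, it shows that, for almost every $x$ and
large $t$, each range $e^{i-1}<\Ht_1\leq e^i$ with
$|i-\frac t2|\leq(1-\tau)\frac t4$ contributes $\gtrsim e^{2t(1-\tau)}$ to
$M_t(x)$. So $M_t(x)\gtrsim te^{2t(1-\tau)}$. But there are $O(te^{2t})$ points of
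height at most $e^t$, so the average of $M_t$ is $O(te^{2t(1-\tau)})$. By Fatou's
lemma, no purely exponential equivalent can hold almost everywhere, although the
unipotent radical is abelian.

\subsection*{Non-abelian unipotent radicals}

Huang and de Saxcé also prove versions of their theorem for other parabolic
subgroups, in which homotheties are replaced by anisotropic dilations
\cite[Theorems~3.4 and~3.5]{HdS}. We do not reprove those. When $P$ is maximal, our
only essential use of commutativity is in paragraph~\ref{ss:farey}, where the
torus would have to be replaced by a nilmanifold. Is there an equally elementary
proof of Corollary~\ref{cor:farey} in that setting?

\end{document}
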